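\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\tikzset{one/.style={draw,circle,minimum size=9mm,inner sep=0pt},
         two/.style={draw,rectangle,minimum size=8mm,inner sep=2pt}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Win}{\mathtt{Win}}
\newcommand{\avg}{\mathtt{avg}}
\newcommand{\En}{\mathtt{En}}
\newcommand{\PF}{\mathsf{F}}
\newcommand{\PO}{\mathsf{O}}
\newcommand{\qask}{q_{\mathtt{ask}}}
\newcommand{\qany}{q_{\mathtt{any}}}
\newcommand{\qfair}{q_{\mathtt{fair}}}
\newcommand{\runin}[1]{\smallskip\noindent\textbf{#1}}

\begin{document}

\title{Short Proofs for Fair Quantitative Games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In a fair mean-payoff or energy game, one player must take each of certain
edges infinitely often whenever its source is visited infinitely often. Anand,
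Nayak, Raha, Sa\u{g}lam and Schmuck showed that local gadgets reduce fair
mean-payoff games, and energy games with fairness on player~1, to regular games
of linear size. We give a simpler proof of these reductions. Instead of
recomputing the mean payoff of a play from its cycles, we compare the play with
a winning play of the gadget game and observe that the gadgets contribute only
sublinear weight. The argument is the same whichever player is constrained, and
its only external ingredient is the positional determinacy of regular
mean-payoff games. A small variation handles energy games and yields their
determinacy, which previously had to be proved in advance. For an arena with
$n$ nodes, our gadget games have at most $4n$ nodes instead of $6n$ and $8n$,
and their weights are no larger.
\end{abstract}

\section{Introduction}

Reactive synthesis models the interaction of a controller with its environment
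as a game on a finite graph, and extracts the controller from a winning
strategy. Two refinements of this model are common in applications. Edge
weights record the production and consumption of a resource, and fairness
constraints exclude behaviors in which an available move is ignored forever.

Anand et al.~\cite{ANRSS} combined the two in \emph{fair mean-payoff} and
\emph{fair energy games}. Their main theorem states that fairness can be
removed from a mean-payoff game by replacing each constrained node with a small
gadget. This paper gives a simpler proof of that theorem and of its counterpart
for energy games.

\subsection{Background}

\noindent\textbf{Strong Transition Fairness.}
This constraint marks some edges as fair, and a play that keeps returning to
the source of a fair edge must keep taking that edge. A game is
\emph{$i$-fair} if player~$i$ owns the sources of all fair edges. For
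$\omega$-regular objectives, such games can be solved by symbolic fixpoint
algorithms~\cite{BMMSS} or by gadget reductions~\cite{HPSS}. The gadgets
descend from those for stochastic parity games~\cite{CJH}.

\runin{Energy \& Mean-Payoff Games.}
In a mean-payoff game~\cite{EM}, player~1 wants a non-negative long-run average
weight. In an energy game~\cite{CAHS}, she wants the accumulated weight to stay
bounded below. With $n$ nodes, $m$ edges and largest absolute weight $W$, both
are solvable in time $\mathcal{O}(nmW)$~\cite{BCDGR}, and mean-payoff values
are computable in time $\mathcal{O}(n^2mW)$~\cite{CR}. Strongly polynomial
algorithms have recently been announced (see~\cite{Comin} and its references).
A gadget reduction makes any such algorithm available for fair games.

\runin{Gadgets for Fair Quantitative Games.}
The reductions of~\cite{ANRSS} turn a fair mean-payoff game into a regular one
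with at most $6n$ nodes and weights up to $n^2W+n$, and a 1-fair energy game
into a regular one with at most $8n$ nodes and weights up to $(n+1)(n^2W+n)$.
The proofs given there are the only ones we know of. For mean-payoff games they
consist of four arguments, one for each choice of the fair player and of the
winner. Each recovers the payoff of a play from its simple cycles. When the
fair player wins, this requires sorting the cycles into types and counting them
in windows of a suitable length. For energy games, determinacy is first proved
by cutting and pasting strategy trees, and the energy level is then bounded by
an induction on the number of repeating gadget branches.

\subsection{Contributions}

We view the extra weights in a gadget as \emph{fees}. A play of the gadget game
projects to a play of the original game, and the two differ in weight only by
the fees. If the first play is already known to be winning, it is enough to
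control the fees, and the payoff need not be computed again. This leads to the
following results.

\runin{Fair Mean-Payoff Games:}
\begin{itemize}[label=$\triangleright$,nosep]
\item \emph{Reduction.} We prove the main theorem of~\cite{ANRSS} with $4n$
nodes and the same weight bound (Thm.~\ref{thm:mp}). One proof covers 1-fair
and 2-fair games. The cycle types and window estimates are replaced by the fact
that $o(t)$ fees in $t$ rounds cannot change the sign of a mean payoff.
\item \emph{Determinacy and Strategies.} Determinacy, positional strategies for
the unconstrained player, and the finite-memory results for the fair player
follow from the same proof (Cors.~\ref{cor:det} and~\ref{cor:memory}).
\end{itemize}

\runin{Fair Energy Games:}
\begin{itemize}[label=$\triangleright$,nosep]
\item \emph{Reduction.} With one more edge and one more fee, the gadget works
for 1-fair energy games (Thm.~\ref{thm:energy}). The induction is replaced by a
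schedule under which the fees never have a positive sum.
\item \emph{Determinacy and Strategies.} This schedule gives a uniform initial
credit directly. Determinacy becomes a consequence of the reduction, and
strategy trees are not needed.
\end{itemize}

\runin{Relation to Earlier Work.}
We assume no result of~\cite{ANRSS}, but we reuse several of its ideas. Our
gadgets are compressed versions of theirs, with essentially the same constants.
The cycle estimate in Lem.~\ref{lem:fees} is theirs, and the claim in
Sec.~\ref{sec:proof} corresponds to their Claim~1. Encoding priorities by large
weights is classical~\cite{Jur}. So are strategies that serve a qualitative
goal ever more rarely~\cite{CHJ}, or only after saving enough energy~\cite{CD};
both kinds also appear in~\cite{ANRSS}. Our contribution is the shorter
analysis.

\section{Preliminaries}

We follow the definitions of~\cite{ANRSS}.

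\subsection{Weighted Game Arena}

An arena $G=(Q,E,w)$ has a finite set of nodes $Q=Q_1\uplus Q_2$, edges
$E\subseteq Q\times Q$, and integer weights $w\colon E\to[-W,W]$. Player~$i$
owns $Q_i$. The set $E(q)$ of successors of each node $q$ is non-empty. Figures
show nodes of player~1 as circles and nodes of player~2 as squares.

\runin{Plays.}
A \emph{play} $\tau$ is an infinite path, and $w(\tau[0;t])$ is the total
weight of its first $t$ edges. A node or edge is \emph{recurrent} if it occurs
in $\tau$ infinitely often. A \emph{tail} of $\tau$ is a suffix that uses only
recurrent edges. Every play has a tail, so every recurrent edge lies on a
simple cycle of recurrent edges.

\runin{Strategies.}
A \emph{strategy} $\sigma$ of player~$i$ selects a successor for each finite
path ending in $Q_i$, and a \emph{$\sigma$-play} is a play that follows these
choices. The strategy has \emph{finite memory} if a finite automaton reading
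the path computes it. It is \emph{positional} if the choice $\sigma(q)$ depends
only on the last node $q$. In that case the $\sigma$-plays are exactly the
infinite paths of the graph $G_\sigma$, obtained by deleting the edges of
player~$i$ that $\sigma$ does not select.

\runin{Mean-Payoff Games.}
Let $\avg(\tau)=\liminf_{t\to\infty}w(\tau[0;t])/t$. Player~1 wins $\tau$ if
$\avg(\tau)\ge0$, and player~2 wins it otherwise. A strategy $\sigma$
\emph{wins from} $q$ if its owner wins every $\sigma$-play from $q$. The set
$\Win_i(G)$ consists of the nodes from which player~$i$ has such a strategy.
The correctness of our reductions rests on one known result.

\begin{proposition}[\cite{EM}, see also~\cite{ZP}]\label{prop:em}
From each node of a mean-payoff game, one of the players has a positional
winning strategy.
\end{proposition}

Let $\sigma$ be a positional strategy of player~$i$ that wins from $q_0$. Then
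\begin{equation}\label{eq:cycles}
\text{every cycle of $G_\sigma$ reachable from $q_0$ has weight }
\begin{cases}\ge0&\text{if }i=1,\\ <0&\text{if }i=2,\end{cases}
\end{equation}
because reaching the cycle and repeating it forever is a $\sigma$-play.

\runin{Energy Games.}
For a credit $c\in\N$, let $\En_c$ be the set of plays $\tau$ with
$w(\tau[0;t])\ge-c$ for all $t$. Here $q\in\Win_1(G)$ if, for some $c$,
player~1 has a strategy whose plays from $q$ all lie in $\En_c$. We have
$q\in\Win_2(G)$ if player~2 has a single strategy whose plays from $q$ lie in
no $\En_c$.

A finite path splits into simple cycles and fewer than $|Q|$ further edges. For
$\sigma$ as in~\eqref{eq:cycles}, there is therefore a $c\in\N$ such that, for
all $\sigma$-plays $\tau$ from $q_0$ and all $t$,
\begin{equation}\label{eq:bounds}
w(\tau[0;t])\ge-c\quad\text{if }i=1,\qquad
w(\tau[0;t])\le c-t/|Q|\quad\text{if }i=2.
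\end{equation}
In particular, $\sigma$ also wins the energy game from $q_0$.

\subsection{Fair Game Arena}

A \emph{fair arena} additionally has a set $E_f\subseteq E$ of \emph{fair
edges}. Their sources are the \emph{fair nodes}, and $E_f(q)$ is the set of
targets of fair edges leaving $q$. All fair nodes belong to one player, denoted
$\PF$, whose opponent is denoted $\PO$. The arena is \emph{$i$-fair} if $\PF$
is player~$i$. A play is \emph{fair} if every fair edge with a recurrent source
is recurrent. Games without fairness are called \emph{regular}.

\runin{Fair Mean-Payoff/Energy Games.}
In a \emph{fair mean-payoff game}, $\PF$ wins the plays that are fair and are
won by $\PF$ in the regular game, and $\PO$ wins all others. The winning
regions of a \emph{1-fair energy game} are defined as for regular energy games,
with each $\En_c$ restricted to its fair plays. In all these games $\Win_1$ and
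$\Win_2$ are disjoint, since two strategies can be played against each other.

\section{Example: What a Gadget Has to Check}\label{sec:example}

Consider the 1-fair mean-payoff game in Fig.~\ref{fig:example}, started at $q$.
If only $q$ and $p$ are present, player~1 wins by moving to $p$ at her $k$-th
visit to $q$ exactly when $k$ is a perfect square. This is fair and costs at
most $\sqrt t$ in $t$ steps. So a gadget must not let player~2 profit from
forcing a fair edge all the time.

Once $s$ is added, player~1 loses, because every fair play ends in $s$. So
player~2 must be able to force a fair edge occasionally. Once $r$ is added as
well, player~1 wins again by moving to $r$ at once. So she must be able to
overrule him, but only finitely often.

\begin{figure}[t]
\centering
\begin{tikzpicture}[->,>=stealth,semithick]
\node[one] (q) at (0,0) {$q$};
\node[one] (p) at (-2.6,0) {$p$};
\node[one] (r) at (2.6,0.6) {$r$};
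\node[one] (s) at (2.6,-0.6) {$s$};
\path (q) edge[loop above] node {$0$} (q)
      (q) edge[dashed,bend right=20] node[above] {$-1$} (p)
      (p) edge[bend right=20] node[below] {$0$} (q)
      (q) edge node[above] {$0$} (r)
      (q) edge[dashed] node[below] {$0$} (s)
      (r) edge[loop right] node {$0$} (r)
      (s) edge[loop right] node {$-1$} (s);
\end{tikzpicture}
\caption{A 1-fair arena. Fair edges are dashed.}\label{fig:example}
\end{figure}

\section{Solving Fair Mean-Payoff Games}

This section proves the main theorem of~\cite{ANRSS}, with $4n$ in place of
$6n$.

\begin{theorem}\label{thm:mp}
Let $G$ be a 1-fair or 2-fair mean-payoff game with $n$ nodes, $m$ edges and
weights in $[-W,W]$. In $\mathcal{O}(n+m)$ operations one can construct a
regular mean-payoff game $G'=(Q',E',w')$ with $Q\subseteq Q'$, $|Q'|\le4n$,
$|E'|\le2m+4n$ and integer weights of absolute value at most $n^2W+n$, such
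that $\Win_i(G)=\Win_i(G')\cap Q$ for $i\in\{1,2\}$.
\end{theorem}

Applying Prop.~\ref{prop:em} and the algorithm of~\cite{BCDGR} to $G'$ gives
the following.

\begin{corollary}\label{cor:det}
In a fair mean-payoff game the two winning regions partition $Q$, and they can
be computed in time $\mathcal{O}(n^3mW)$.
\end{corollary}

\subsection{Proof of Thm.~\ref{thm:mp}}\label{sec:proof}

\noindent\textbf{Gadget Construction \& Intuition.}
Let $A=nW+1$. An edge on which a player \emph{pays the fee} $x$ has weight $-x$
if the payer is player~1, and $+x$ if the payer is player~2.

For each fair node $q$, add a node $\qany$ owned by $\PF$ and nodes
$\qask,\qfair$ owned by $\PO$. Replace the edges leaving $q$ by the following
ones (Fig.~\ref{fig:gadget}):
\begin{itemize}[nosep]
\item the \emph{escape} $(q,\qany)$, on which $\PF$ pays $nA$;
\item the edge $(q,\qask)$ and the \emph{grant} $(\qask,\qany)$, both of
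weight~$0$;
\item the \emph{challenge} $(\qask,\qfair)$, on which $\PO$ pays $A$;
\item edges $(\qany,p)$ for $p\in E(q)$ and $(\qfair,p)$ for $p\in E_f(q)$, of
weight $w(q,p)$.
\end{itemize}
The resulting arena $G'$ meets the stated bounds, as $nA=n^2W+n$. Informally,
$\PF$ asks for permission to move. Then $\PO$ either grants it or pays to
dictate a fair edge. For a higher fee, $\PF$ may move without asking.

\begin{figure}[t]
\centering
\begin{tikzpicture}[->,>=stealth,semithick]
\node[one] (q) at (0,0) {$q$};
\node[two] (ask) at (0,-2) {$\qask$};
\node[one] (any) at (5,0) {$\qany$};
\node[two] (fair) at (5,-2) {$\qfair$};
\node (E) at (7.2,0) {$E(q)$};
\node (Ef) at (7.2,-2) {$E_f(q)$};
\path (q) edge node[above] {escape, $-nA$} (any)
      (q) edge node[left] {$0$} (ask)
      (ask) edge node[above,sloped] {grant, $0$} (any)
      (ask) edge node[below] {challenge, $+A$} (fair)
      (any) edge node[above] {$w$} (E)
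      (fair) edge node[above] {$w$} (Ef);
\end{tikzpicture}
\caption{The gadget when $\PF$ is player~1. When $\PF$ is player~2, the owners
of the nodes and the signs of the two fees are reversed.}\label{fig:gadget}
\end{figure}

A \emph{round} is a path of $G'$ from one node of $Q$ to the next. It has one
to three edges and \emph{realizes} an edge of $G$. Its weight is the weight of
that edge plus at most one fee. A play $\rho$ of $G'$ from a node of $Q$ is a
sequence of rounds, and the realized edges form a play of $G$, the
\emph{projection} of $\rho$.

\begin{lemma}\label{lem:transfer}
Let $\tau$ be the projection of $\rho$. If only $o(t)$ of the first $t$ rounds
of $\rho$ contain a fee, then $\avg(\rho)<0$ if and only if $\avg(\tau)<0$.
\end{lemma}

\begin{proof}
If the first $\ell$ edges of $\rho$ contain exactly $t$ complete rounds, then
$t\le\ell\le3t+2$ and $w'(\rho[0;\ell])=w(\tau[0;t])+o(t)$. A play has negative
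$\avg$ exactly when, for some $\delta>0$, infinitely many of its prefixes weigh
at most $-\delta$ times their length. This property is unaffected by a
sublinear change in weight and a bounded factor in length.\qed
\end{proof}

\begin{lemma}\label{lem:fees}
Let $\rho$ be a play of $G'$ that follows a positional strategy winning from
the first node of $\rho$.
\begin{enumerate}[label=(\alph*),nosep]
\item If the strategy belongs to $\PF$, then $\rho$ has finitely many escapes.
\item If it belongs to $\PO$ and $\rho$ has finitely many escapes, then $\rho$
has finitely many challenges.
\end{enumerate}
\end{lemma}

\begin{proof}
A simple cycle of $G'$ consists of at most $n$ rounds, so its weight without
the fees has absolute value at most $nW<A$. If (a) fails, some simple cycle of
recurrent edges contains an escape. On it $\PF$ pays at least $nA$, and $\PO$
pays at most $(n-1)A$. If (b) fails, some simple cycle of recurrent edges
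contains a challenge and no escape. On it $\PO$ pays at least $A$, and $\PF$
pays nothing. In both cases the owner of the strategy pays at least $A$ more
than the other player. The cycle is thus negative if the owner is player~1 and
positive if the owner is player~2, contradicting~\eqref{eq:cycles}.\qed
\end{proof}

Fix $q_0\in Q$. By Prop.~\ref{prop:em}, one of the players wins $G'$ from $q_0$
with a positional strategy. Since winning regions are disjoint, it suffices to
show that the same player wins $G$ from $q_0$. All plays below start at $q_0$.

\runin{1. Proof of $\Win_\PF(G')\cap Q\subseteq\Win_\PF(G)$.}
Let $\sigma'$ be a positional winning strategy of $\PF$. We let $\PF$ simulate
$G'$, supplying the moves of $\PO$ inside the gadgets by a fixed schedule:
\begin{enumerate}[label=(S\arabic*),leftmargin=*,nosep]
\item at the $k$-th visit to $\qask$, challenge if $k$ is a perfect square, and
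grant otherwise;
\item at successive visits to $\qfair$, go through $E_f(q)$ in cyclic order.
\end{enumerate}
Together with $\sigma'$, the schedule determines every round that starts at a
node of $\PF$. Let $\sigma$ be the strategy in $G$ that plays the edge realized
by this round. Moves of $\PO$ in $G$ are edges of $G'$, and are copied into the
simulation. Thus every $\sigma$-play $\tau$ is the projection of a
$\sigma'$-play $\rho$ that obeys the schedule.

By Lem.~\ref{lem:fees}(a), $\rho$ has finitely many escapes. Hence, if a fair
node $q$ is recurrent, so is $\qask$, and by (S1) so is $\qfair$. By (S2),
$\tau$ is fair. Moreover, the first $t$ rounds contain at most $n\sqrt t$
challenges, so Lem.~\ref{lem:transfer} applies. As $\PF$ wins $\rho$, it
follows that $\PF$ wins $\tau$.

\runin{2. Proof of $\Win_\PO(G')\cap Q\subseteq\Win_\PO(G)$.}
Let $\pi'$ be a positional winning strategy of $\PO$. Since $\PO$ owns no fair
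node, the restriction $\pi$ of $\pi'$ to $Q$ is a positional strategy in $G$.
Unfair plays are won by $\PO$, so let $\tau$ be a fair $\pi$-play.

Let $C$ be the set of fair nodes $q$ such that $\pi'$ challenges at $\qask$.
Realize each edge of $\tau$ through the escape if its source is in $C$, through
the grant if its source is any other fair node, and by itself otherwise. This
gives a $\pi'$-play $\rho$ with projection $\tau$, in which only the rounds
starting in $C$ contain a fee.

\begin{claim}
The play $\tau$ visits $C$ only finitely often.
\end{claim}

Given the claim, Lem.~\ref{lem:transfer} applies. As $\PO$ wins $\rho$, it
follows that $\PO$ wins $\tau$, which completes the proof of
Thm.~\ref{thm:mp}.

\smallskip\noindent\emph{Proof of the claim.}
Suppose that the set $R$ of recurrent nodes of $\tau$ meets $C$. From any node
of $R$, a segment of a tail of $\rho$ leads to the next node of $C$. This
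segment, which may be empty, ends in $R\cap C$ and contains no escape. From any
$q\in R\cap C$, the round $q\,\qask\,\qfair\,p$ with $p=\pi'(\qfair)$ contains
a challenge. It ends in $R$, because $(q,p)\in E_f$ and $\tau$ is fair. All
these paths lie in $G'_{\pi'}$. Follow $\rho$ to $R$, and then alternate the
two kinds of paths forever. The result is a $\pi'$-play with finitely many
escapes and infinitely many challenges, contradicting
Lem.~\ref{lem:fees}(b).\qed

\begin{remark}
The mean-payoff gadgets of~\cite{ANRSS} arise from ours by subdividing the
escape and leading it to a private copy of $\qany$. The proof applies to them
unchanged.
\end{remark}

\begin{remark}
The proof also works for rational weights and any $A>nW$, which gives access to
optimal values. Take $A=2nW+1$, and pad all rounds to exactly three edges with
edges of weight $0$. For a rational $v\in[-W,W]$, replacing $w$ by $w-v$ then
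lowers $\avg$ by $v$ in $G$ and by $v/3$ in $G'$. So player~1 wins $G$ with
threshold $v$ exactly when she wins $G'$ with threshold $v/3$. One run of the
algorithm of~\cite{CR} on $G'$ therefore finds her optimal thresholds in time
$\mathcal{O}(n^4mW)$.
\end{remark}

\subsection{Strategy Complexity for Fair Mean-Payoff Games}

To obtain finite-memory strategies, we replace (S1) by a periodic rule:
\begin{enumerate}[label=(S1$_K$),leftmargin=*,nosep]
\item at the $k$-th visit to $\qask$, challenge if $K$ divides $k$, and grant
otherwise.
\end{enumerate}
The strategy $\sigma$ then needs only two bounded counters for each fair node.

\begin{corollary}\label{cor:memory}
Let $G$ be a fair mean-payoff game.
\begin{enumerate}[label=(\alph*),nosep]
\item From each node of $\Win_\PO(G)$, player $\PO$ wins positionally.
\item If $G$ is 1-fair and $\delta>0$, then from each node of $\Win_1(G)$
player~1 can ensure fairness and $\avg\ge-\delta$ with finite memory.
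\item If $G$ is 2-fair, then from each node of $\Win_2(G)$ player~2 wins with
finite memory.
\end{enumerate}
\end{corollary}

\begin{proof}
The strategy $\pi$ above proves (a). For (b) and (c), define $\sigma$ with
(S1$_K$). Its plays $\tau$ are fair as before. The first $t$ rounds of $\rho$
contain at most $t/K$ challenges, so their weight differs from $w(\tau[0;t])$
by at most $At/K+\mathcal{O}(1)$. By~\eqref{eq:bounds}, their weight is at
least $-c$ in case (b) and at most $c-t/(4n)$ in case (c). It remains to choose
$K\ge A/\delta$ and $K>4nA$, respectively.\qed
\end{proof}

\section{Solving Fair Energy Games}

We now turn to the second reduction of~\cite{ANRSS}. It concerns only 1-fair
games, since 2-fair energy games are shown there not to be determined. Thus
$\PF$ is player~1 throughout this section.

\begin{theorem}\label{thm:energy}
Let $G$ be a 1-fair energy game with $n$ nodes, $m$ edges and weights in
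$[-W,W]$. In $\mathcal{O}(n+m)$ operations one can construct a regular energy
game $G'=(Q',E',w')$ with $Q\subseteq Q'$, $|Q'|\le4n$, $|E'|\le2m+5n$ and
integer weights of absolute value at most $n(n^2W+n)$, such that
$\Win_i(G)=\Win_i(G')\cap Q$ for $i\in\{1,2\}$. In $G$, finite memory suffices
for player~1 and positional strategies suffice for player~2.
\end{theorem}

\begin{corollary}
In a 1-fair energy game the two winning regions partition $Q$, and they can be
computed in time $\mathcal{O}(n^4mW)$.
\end{corollary}

\subsection{Proof of Thm.~\ref{thm:energy}}

\noindent\textbf{Gadget Construction \& Intuition.}
Sublinear losses now matter: on the nodes $q$ and $p$ of
Fig.~\ref{fig:example}, every fair play exhausts every credit. We therefore
make player~1 save up for challenges, unless she is willing to take any fair
edge. This takes two changes to the gadget of Fig.~\ref{fig:gadget}:
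\begin{itemize}[nosep]
\item on the grant $(\qask,\qany)$, player~1 pays the fee $1/n$;
\item there is a new edge $(q,\qfair)$ of weight $0$, the \emph{yield}.
\end{itemize}
Multiplying all weights by $n$ gives the arena in the theorem. We work with the
unscaled weights.

Lem.~\ref{lem:fees} remains true. The new fee only lowers the weight of a cycle
with an escape. A simple cycle with a challenge and no escape has at most $n-1$
grants, so it weighs at least $A-nW-(n-1)/n>0$.

Fix $q_0\in Q$. One of the players has a positional strategy that wins the
mean-payoff game on $G'$ from $q_0$, and by~\eqref{eq:bounds} it wins the
energy game too. Again it suffices to show that the same player wins $G$ from
$q_0$.

\runin{1. Proof of $\Win_1(G')\cap Q\subseteq\Win_1(G)$.}
Let the strategy be $\sigma'$, with credit $c$ given by~\eqref{eq:bounds}.
Define the finite-memory strategy $\sigma$ as before, using (S1$_K$) with
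$K=nA+1$ and (S2). Let $\tau$ be a $\sigma$-play and $\rho$ the simulated play.
By Lem.~\ref{lem:fees}(a), $\rho$ has finitely many escapes. So if a fair node
$q$ is recurrent, then $\qfair$ is entered infinitely often, by yields or by
challenges. Hence $\tau$ is fair.

In each gadget, every challenge of weight $+A$ comes after its own block of
$nA$ grants, whose weights sum to $-A$. Escapes have negative weight.
Therefore the fees in any prefix of $\rho$ contribute weight at most $0$. So
$w(\tau[0;t])$ is at least the weight of the first $t$ rounds of $\rho$, which
is at least $-c$.

\runin{2. Proof of $\Win_2(G')\cap Q\subseteq\Win_2(G)$.}
Let the strategy be $\pi'$, and take $\pi$, $C$, a fair $\pi$-play $\tau$ and
its realization $\rho$ as in Sec.~\ref{sec:proof}. Let $H$ be the graph of
recurrent nodes and edges of $\tau$. The proof of the claim is unchanged, so
$H$ avoids $C$. The nodes of $H$ lie on $\rho$, so by~\eqref{eq:cycles} all
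cycles of $G'_{\pi'}$ through them are negative. This has two consequences.
\begin{enumerate}[label=(\roman*),leftmargin=*]
\item \emph{$H$ has no positive cycle.} A simple cycle of $H$ can be realized
in $G'_{\pi'}$ through at most $n$ grants. Its weight is therefore an integer
smaller than $1$.
\item \emph{$H$ has a negative cycle.} Walk in $H$ until a node repeats,
leaving each fair node $q$ by the fair edge $(q,\pi'(\qfair))$. This edge
belongs to $H$ because $\tau$ is fair. The cycle found can be realized in
$G'_{\pi'}$ through yields, with no fee.
\end{enumerate}

Suppose that $w(\tau[0;t])$ is bounded below. By (i), its values at successive
visits to a node $p$ within a tail never increase. Being integers, they
stabilize at some $h(p)$. Each edge $(p,p')$ of $H$ is taken arbitrarily late,
so it has weight $h(p')-h(p)$. Then every cycle of $H$ has weight $0$,
contradicting (ii). Thus no fair $\pi$-play lies in any $\En_c$, and the
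positional strategy $\pi$ wins against all credits.\qed

\section{Conclusion}

We have derived both gadget reductions of~\cite{ANRSS}, along with the
resulting determinacy and memory results, from the positional determinacy of
regular mean-payoff games. The fair player wins by running a winning strategy
of the gadget game against a fixed schedule of challenges. A schedule of
density zero suffices for mean-payoff objectives, and a periodic one for energy
objectives.

Lem.~\ref{lem:fees} relies on all escapes being paid by one player and all
challenges by the other. Our proof therefore does not address games in which
both players have fair edges, a question raised in~\cite{ANRSS}.

\begin{thebibliography}{99}

\bibitem{ANRSS}
Anand, A., Nayak, S.P., Raha, R., Sa\u{g}lam, I., Schmuck, A.-K.: Fair
quantitative games. In: FoSSaCS (2025). Full version: arXiv:2501.17255

\bibitem{BMMSS}
Banerjee, T., Majumdar, R., Mallik, K., Schmuck, A.-K., Soudjani, S.: Fast
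symbolic algorithms for omega-regular games under strong transition fairness.
TheoretiCS \textbf{2}, Article~4 (2023)

\bibitem{BCDGR}
Brim, L., Chaloupka, J., Doyen, L., Gentilini, R., Raskin, J.-F.: Faster
algorithms for mean-payoff games. Formal Methods Syst. Des. \textbf{38}(2),
97--118 (2011)

\bibitem{CAHS}
Chakrabarti, A., de Alfaro, L., Henzinger, T.A., Stoelinga, M.: Resource
interfaces. In: EMSOFT. LNCS, vol.~2855, pp. 117--133 (2003)

\bibitem{CD}
Chatterjee, K., Doyen, L.: Energy parity games. Theor. Comput. Sci.
\textbf{458}, 49--60 (2012)

\bibitem{CHJ}
Chatterjee, K., Henzinger, T.A., Jurdzi\'nski, M.: Mean-payoff parity games.
In: LICS, pp. 178--187 (2005)

\bibitem{CJH}
Chatterjee, K., Jurdzi\'nski, M., Henzinger, T.A.: Simple stochastic parity
games. In: CSL. LNCS, vol.~2803, pp. 100--113 (2003)

\bibitem{Comin}
Comin, C.: Explicit strongly polynomial bounds for mean-payoff and parity
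games. Preprint, arXiv:2612.09645 (2026)

\bibitem{CR}
Comin, C., Rizzi, R.: Improved pseudo-polynomial bound for the value problem
and optimal strategy synthesis in mean payoff games. Algorithmica
\textbf{77}(4), 995--1021 (2017)

\bibitem{EM}
Ehrenfeucht, A., Mycielski, J.: Positional strategies for mean payoff games.
Int. J. Game Theory \textbf{8}(2), 109--113 (1979)

\bibitem{HPSS}
Hausmann, D., Piterman, N., Sa\u{g}lam, I., Schmuck, A.-K.: Fair
$\omega$-regular games. In: FoSSaCS. LNCS, vol.~14574, pp. 13--33 (2024)

\bibitem{Jur}
Jurdzi\'nski, M.: Deciding the winner in parity games is in
UP\,$\cap$\,co-UP. Inf. Process. Lett. \textbf{68}(3), 119--124 (1998)

\bibitem{ZP}
Zwick, U., Paterson, M.: The complexity of mean payoff games on graphs. Theor.
Comput. Sci. \textbf{158}, 343--359 (1996)

\end{thebibliography}

\end{document}
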